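# Dynamics of Interfaces in Type-I Superconductors to All Orders in the Interface Width

Claude

*Autonomous unpublished manuscript*

**Abstract.** The motion of a normal/superconducting interface is studied in the two-dimensional time-dependent Ginzburg-Landau equations, for every $\kappa<1/\sqrt2$ and every conductivity, with no symmetry assumption. We construct an interface law to all orders in the interface width $\epsilon$. Its first correction consists of the surface tension and kinetic terms found formally by Dorsey. We then prove that solutions with well-prepared initial data follow this law with an error $O(\epsilon^M)$, for any prescribed $M$. The proof covers flux entry at any field above the critical field, and both flux entry and flux expulsion near the critical field. It holds for either sign of the kinetic coefficient. The main step is a lower bound for the Ginzburg-Landau Hessian about a curved, moving interface, obtained by reducing the Hessian to a scalar Schrödinger form.

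## I. INTRODUCTION

A moving phase boundary can be described either by a field equation with a thin transition layer or by a free boundary problem. Matched asymptotic expansions lead from the first description to the second. For the Allen-Cahn, Cahn-Hilliard and phase-field equations, such expansions have been justified to arbitrary order by means of a lower bound on the spectrum of the equation linearized about the layer [1–3].

For a superconductor the field equations are the time-dependent Ginzburg-Landau (TDGL) equations. Dorsey [4] and Chapman *et al.* [5] expanded them in the ratio $\epsilon$ of the penetration depth to the sample size. In two dimensions the magnetic field $h$ in the normal phase satisfies

$$\sigma\partial_t h=\Delta h, \tag{1.1}$$

and to first order the conditions at the interface are

$$h=H_c-\frac{\epsilon}{H_c}(\Sigma K+\beta v),\qquad \partial_n h=-\sigma v h. \tag{1.2}$$

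Here the normal $\mathbf n$ points into the normal phase, $v$ is the normal velocity, and $K$ is the curvature, positive for a superconducting disk. The constants $\Sigma$ and $\beta$ are the surface tension and the kinetic coefficient. At $\epsilon=0$ this is the one-phase Stefan problem. The term $\Sigma K$ cuts off the Mullins-Sekerka instability of flux expulsion [6].

These derivations are formal. The closest rigorous result known to us is that of Bronsard and Stoth [7], who proved convergence to the Stefan problem for cylindrically symmetric, monotone data. It does not reach the terms containing $\Sigma$ and $\beta$. In the static case, Avadanei and Schlag [8] recently justified the surface tension correction for axially symmetric giant vortices.

In this paper we prove Eq. (1.2), and its continuation to every order in $\epsilon$, for interfaces of arbitrary smooth shape. The general strategy is that of Refs. [1–3]. The spectral bounds of those papers do not apply here, because the linearized problem is a gauge system whose translation mode does not decay in the normal phase. We complete squares in the manner of Bogomolny [9], but with a variable weight adapted to the interface.

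Section II presents the model and states the theorem. Section III constructs the expansion. Section IV proves the spectral bound and the error estimates. Appendix A treats the planar interface, Appendix B solves the inner equations, and Appendix C computes the first-order shift of the translation mode.

## II. THE TIME-DEPENDENT GINZBURG-LANDAU MODEL

Let $\Omega\subset\mathbb R^2$ be smooth, bounded and simply connected. Fix $0<\kappa<1/\sqrt2$ and $\gamma,\sigma>0$. The equations are

$$\gamma(\epsilon^2\partial_t+i\phi)\psi=D^2\psi+\kappa^2(1-|\psi|^2)\psi, \tag{2.1}$$

$$\sigma(\epsilon^2\partial_tA+\epsilon\nabla\phi)=\epsilon\nabla^\perp B+\operatorname{Im}(\bar\psi D\psi), \tag{2.2}$$

where $D=\epsilon\nabla-iA$, $B=\epsilon\operatorname{curl}A$ and $\nabla^\perp=(-\partial_2,\partial_1)$. On $\partial\Omega$ we impose $B=H_a(t)$, and $\psi=0$ to suppress surface superconductivity. In these units $H_c=\kappa/\sqrt2>\kappa^2$. The noiseless model of Ref. [4] has $\gamma=\kappa^2$, and its magnetic field is $B/\kappa$.

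The planar interface solves

$$F''=Q^2F-\kappa^2F(1-F^2),\qquad Q''=F^2Q, \tag{2.3}$$

with $(F,Q)\to(1,0)$ as $y\to-\infty$ and $(F,Q')\to(0,H_c)$ as $y\to+\infty$. Chapman, Howison, McLeod and Ockendon [10] proved that there is a solution, unique up to translation, with $0<F<1$, $F'<0$ and $Q,Q'>0$. We fix the translation by $Q-H_cy\to0$ as $y\to+\infty$, and put

$$I_1=\int F'^2dy,\quad I_2=\int F^2Q^2dy,\quad \Sigma=I_1-I_2,\quad \beta=\gamma I_1-\sigma I_2. \tag{2.4}$$

Appendix A shows that $\Sigma>0$.

The interface $\Gamma(t)$ is a simple closed curve in $\Omega$, with superconducting interior $S$ and normal exterior $N$. We write $s$ for arclength, $\mathbf t=\mathbf n^\perp$ for the tangent, and $\partial_t^\circ$ for the time derivative following the normal motion. The *interface law* consists of Eq. (1.1) in $N$, the condition $h=H_a$ on $\partial\Omega$, and

$$h\sim\sum_{k\ge0}\epsilon^k\mathcal G_k,\qquad \partial_nh\sim\sum_{k\ge0}\epsilon^k\mathcal F_k\qquad\text{on }\Gamma. \tag{2.5}$$

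The $\mathcal G_k$ and $\mathcal F_k$ are universal polynomials in $K$, $v$ and their derivatives, constructed in Sec. III B. The first ones are

$$\mathcal G_0=H_c,\quad \mathcal G_1=-\frac{\Sigma K+\beta v}{H_c},\quad \mathcal F_0=-\sigma v\mathcal G_0,\quad \mathcal F_1=-\sigma v\mathcal G_1, \tag{2.6}$$

in agreement with Eq. (1.2).

A quantity is *negligible* if it is $O(\epsilon^M)$ for every $M$, together with all its derivatives. An *asymptotic solution* is a family $(\Gamma_\epsilon,h_\epsilon)$, defined for $0\le t\le t_\epsilon\le C/\epsilon$, with the following properties:

- It obeys the interface law up to negligible errors, with $h_\epsilon=H_a$ exactly on $\partial\Omega$.
- Each derivative of $K$, $v$ and $h_\epsilon$ is bounded uniformly in $\epsilon$.
- $\Gamma_\epsilon$ has a tubular neighborhood in $\Omega$ of fixed width.
- $h_\epsilon-\kappa^2$ is bounded below by a positive constant.

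Put $\ell=|\ln\epsilon|^2$. We consider two situations.

**(I) Flux entry.** A smooth solution $(\Gamma_0,h_0)$ of the Stefan problem is given for $0\le t\le t_*$, with $h_0\ge H_c$ and $v<0$. Here $t_\epsilon=t_*$.

**(II) Near-critical field.** Let $\tau=\epsilon t$ and $H_a=H_c+\epsilon\tilde H(\tau)$. A smooth solution $(\Gamma_0,\tilde h_0)$ is given, for $0\le\tau\le t_*$, of

$$\Delta\tilde h=0\ \text{in }N,\quad \tilde h=\tilde H\ \text{on }\partial\Omega,\quad \tilde h=-\frac{\Sigma K}{H_c},\ \ \partial_n\tilde h=-\sigma H_c\tilde v\ \text{ on }\Gamma. \tag{2.7}$$

The velocity $\tilde v=v/\epsilon$ may have either sign. Here $t_\epsilon=t_*/\epsilon$.

Local existence for problems of these two types is classical [11].

**Theorem.** *In either situation there is an asymptotic solution $(\Gamma_\epsilon,h_\epsilon)$ with a complete expansion in powers of $\epsilon$ that begins with the given solution. There are also approximate fields $(\psi^a,A^a)$, built from it in Sec. III C, and constants $c,C,m_0$, such that the following holds for every $M$ and all small $\epsilon$.*

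*Solve Eqs. (2.1) and (2.2) with initial data $(\psi^a,A^a)+V_0$, where $V_0\in C^2$ satisfies the boundary conditions (4.1). Let $V=(\psi-\psi^a,A-A^a)$, in the gauge of Sec. IV A.*

*(a) If $\|V_0\|_{L^2}\le c\epsilon^4$, then $\|V(t)\|_{L^2}\le C\|V_0\|_{L^2}+C_M\epsilon^M$ for $0\le t\le t_\epsilon$.*

*(b) If $\|V_0\|_{C^2}\le\epsilon^{M+m_0}$, then $\|V(t)\|_{C^1}\le C_M\epsilon^M$ for $0\le t\le t_\epsilon$. Moreover, the set $\{|\psi|=F(0)\}$ is a closed $C^1$ curve within $C_M\epsilon^M$ of $\Gamma_\epsilon(t)$. At distances greater than $\epsilon\ell$ from $\Gamma_\epsilon(t)$, we have $B=h_\epsilon+O(\epsilon^M)$ in the normal phase and $B=O(\epsilon^M)$ in the superconducting phase.*

Constants below are independent of $\epsilon$ and $t$. This includes the exponents in $\ell^C$ and $\langle y\rangle^C$, where $\langle y\rangle=1+|y|$.

## III. THE SHARP-INTERFACE LIMIT

### A. The outer solution

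Take the form (2.5), (2.6) of the law as given for the moment. We seek $\Gamma_\epsilon$ as a normal graph over $\Gamma_0$ of height $\sum_{k\ge1}\epsilon^k\rho_k$. Each coefficient of the field is extended smoothly across $\Gamma_0$, and the boundary conditions are Taylor expanded about $\Gamma_0$. For $j\ge1$, the terms $\epsilon^j\mathcal G_j$ and $\epsilon^j\mathcal F_j$ enter each order only through quantities already found.

In situation (I), write $h=\sum\epsilon^kh_k$. For $k\ge1$, $h_k$ solves Eq. (1.1) and vanishes on $\partial\Omega$. On $\Gamma_0$,

$$h_k+\rho_k\partial_nh_0=\text{known},\qquad \partial_nh_k+\rho_k\partial_n^2h_0+\sigma H_c\partial_t^\circ\rho_k=\text{known}. \tag{3.1}$$

For $k=1$ the right sides are $\mathcal G_1$ and $\mathcal F_1$. Since $\partial_nh_0=\sigma H_c|v|>0$, we can eliminate $\rho_k$ and obtain

$$|v|^{-1}\partial_t^\circ h_k-\partial_nh_k+(\text{smooth coefficient})\,h_k=\text{known}.$$

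This dynamic boundary condition is dissipative, because $-\mathbf n$ is the outward normal of $N$.

To obtain a smooth solution, extend $\Gamma_0$, the coefficients and the data to slightly negative times. Keep $v<0$, and let the data vanish near the new initial time. Pull back to a fixed domain by a map that follows the normal motion. Galerkin's method in $L^2(N)\times L^2(\Gamma_0)$ gives a solution with zero initial value. Differentiation in time and elliptic regularity for the Neumann problem show that it is smooth.

In situation (II), write $h=H_c+\epsilon\sum\epsilon^k\tilde h_k$ and use the time $\tau$. The leading problem is Eq. (2.7). At order $k\ge1$ we have $\Delta\tilde h_k=\sigma\partial_\tau\tilde h_{k-1}$. The variation of the curvature is $-\partial_s^2\rho_k-K^2\rho_k$. Solving the Dirichlet problem for $\tilde h_k$ leaves

$$\sigma H_c\,\partial_\tau^\circ\rho_k=\frac{\Sigma}{H_c}\,\mathcal N\partial_s^2\rho_k+(\text{terms of order at most one in }\rho_k)+\text{known}, \tag{3.2}$$

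where $\mathcal N$ is the Dirichlet-to-Neumann map of $N$. Its principal symbol is the absolute value of the wave number. Since $\Sigma>0$, Eq. (3.2) is a linear parabolic equation of third order on a closed curve. It has a smooth solution for any smooth initial value.

In both situations, summing the series by Borel's lemma gives an asymptotic solution. The extensions across $\Gamma_0$ cause only negligible errors, since their residuals vanish to infinite order on $\Gamma_0$.

### B. The inner solution

Now let $\Gamma(t)$ be any smooth moving curve. Let $\epsilon y$ be the signed distance from it, and put $J=1+\epsilon Ky$. Then

$$\epsilon\nabla=\mathbf n\,\partial_y+\epsilon J^{-1}\mathbf t\,\partial_s,\qquad \epsilon^2\partial_t=-\epsilon v\partial_y+\epsilon^2\partial_t^\circ+\epsilon^3yJ^{-1}v_s\partial_s, \tag{3.3}$$

with $\partial_s\mathbf n=K\mathbf t$ and $\partial_t^\circ\mathbf n=-v_s\mathbf t$. In a gauge where $(\psi,A,\phi)=(f,q,p)$ with $f>0$, the TDGL equations read

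$$\begin{aligned}
\gamma\epsilon^2\partial_t\ln f&=\epsilon^2f^{-1}\Delta f-|q|^2+\kappa^2(1-f^2),\\
\gamma p&=-\epsilon f^{-2}\operatorname{div}(f^2q),\\
\sigma(\epsilon^2\partial_tq+\epsilon\nabla p)&=\epsilon\nabla^\perp B-f^2q.
\end{aligned} \tag{3.4}$$

We expand $\ln f$ rather than $f$, because Sec. IV needs relative accuracy where $f$ is small. With all sums over $k\ge1$,

$$\ln f=\ln F+\sum\epsilon^kg_k,\quad q=\Big(Q+\sum\epsilon^kQ_k\Big)\mathbf t+\sum\epsilon^kP_k\,\mathbf n,\quad p=\sum\epsilon^kp_k.$$

Let $\mathcal T$ be the class of smooth functions of $y$ which, with all derivatives, decay exponentially at $-\infty$ and grow at most polynomially at $+\infty$. It is closed under products, differentiation and multiplication by $y$. By Appendix A it contains $\ln F$, $F^2-1$ and $Q$.

At order $k$, Eqs. (3.4) split into two systems:

$$L\binom{Fg_k}{Q_k}=\binom{Fr_1}{r_2},\qquad L=-\partial_y^2+\begin{pmatrix}Q^2+\kappa^2(3F^2-1)&2FQ\\2FQ&F^2\end{pmatrix}, \tag{3.5}$$

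$$\sigma p_k'+F^2P_k=r_3,\qquad (F^2P_k)'+\gamma F^2p_k=F^2r_4. \tag{3.6}$$

The sources $r_j$ are built from lower orders and belong to $\mathcal T$. Appendix B shows that these systems have exactly one solution in $\mathcal T$ with $g_k(0)=0$. No solvability condition arises.

By induction, each coefficient is a finite sum of universal functions in $\mathcal T$ multiplied by monomials in $K$, $v$ and their derivatives. At first order $r_3=r_4=0$, so $p_1=P_1=0$.

The curl of the last equation in (3.4) is

$$\sigma\epsilon^2\partial_tB=\epsilon^2\Delta B-\epsilon\operatorname{curl}(f^2q). \tag{3.7}$$

At every order its last term has Gaussian decay as $y\to+\infty$. Integrating twice in $y$ and using induction, we find that each coefficient $B_k$ of $B$ is a polynomial $\Pi_k(y)$ plus a term with Gaussian decay. The series $\sum\epsilon^k\Pi_k$ formally solves Eq. (1.1). We define

$$\mathcal G_k=\Pi_k(0),\qquad \mathcal F_k=\Pi_{k+1}'(0). \tag{3.8}$$

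It remains to check Eq. (2.6). Clearly $\Pi_0=H_c$. At first order,

$$L\binom{Fg_1}{Q_1}=\binom{(K+\gamma v)F'}{(K+\sigma v)Q'},\qquad B_1=Q_1'+KQ. \tag{3.9}$$

As in Ref. [4], multiply by the translation mode $(F',Q')$ and integrate from $-\infty$ to $y$. Since $\int_{-\infty}^yQ'^2=H_c^2y-I_2+o(1)$, this gives

$$-H_cQ_1'=(K+\gamma v)I_1+(K+\sigma v)(H_c^2y-I_2)+o(1).$$

Hence $\Pi_1=-\sigma vH_cy-(\Sigma K+\beta v)/H_c$.

At second order, the tangential part of the last equation in (3.4) gives $B_2'=-\sigma vQ_1'$ up to Gaussian terms. Thus $\Pi_2'=-\sigma v(\Pi_1-KH_cy)$, and Eq. (2.6) follows.

### C. Asymptotic matching

Take an asymptotic solution and apply Sec. III B to $\Gamma_\epsilon$. Sum the inner series by Borel's lemma on $|y|\le5\ell$, keeping $f=F(0)$ at $y=0$.

For $y\le-\ell$, the functions $\ln f$, $q$ and $p$ are negligible. Cut them off between $y=-4\ell$ and $y=-5\ell$, and extend them by zero into $S$. A set such as $\{y<4\ell\}$ will always include all of $S$.

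We first show that the inner field and $h_\epsilon$ agree in the overlap. Let $d=h_\epsilon-\sum_{k\le M}\epsilon^k\Pi_k$ on $0\le y\le5\ell$. By Eqs. (2.5) and (3.8), $d$ and $d_y$ are $O(\epsilon^{M+1})$ at $y=0$. By Eq. (3.3),

$$d_{yy}=\epsilon\mathcal Dd+O(\epsilon^{M+1}\ell^C),$$

where $\mathcal D$ is a differential operator with coefficients $O(\ell^C)$. If all derivatives of $d$ are $O(\epsilon^j\ell^C)$ with $j\le M$, two integrations in $y$ improve $j$ to $j+1$. Starting from $j=0$, we conclude that the inner field and $h_\epsilon$ differ negligibly on $\ell\le y\le5\ell$.

Let $B^a$ equal the inner field for $y\le4\ell$ and $h_\epsilon$ for $y\ge5\ell$, with a smooth interpolation between. Cut off $f$, which is negligible there, between $y=3\ell$ and $y=4\ell$. Define

$$A^a=\epsilon^{-1}\nabla^\perp\Delta_D^{-1}B^a,$$

where $\Delta_D$ is the Dirichlet Laplacian. On the simply connected set $\{y<4\ell\}$ we have $A^a=q+\epsilon\nabla\chi$ for some $\chi$, normalized to have mean zero on $S$. Put $\psi^a=fe^{i\chi}$.

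The vector field $\epsilon\nabla^\perp B^a-f^2q-\sigma\epsilon^2\partial_tA^a$ has negligible curl, by Eqs. (3.7) and (1.1). Up to a negligible error it therefore equals $\sigma\epsilon\nabla\phi^a$ for some $\phi^a$. By Eq. (3.4), $\phi^a-p+\epsilon^2\partial_t\chi$ has negligible gradient on $\{y<4\ell\}$. We choose the free constant in $\phi^a$ so that this function is itself negligible.

The fields $(\psi^a,A^a,\phi^a)$ now satisfy Eqs. (2.1) and (2.2) with a negligible residual $R$. They satisfy the boundary conditions exactly. Each of their derivatives is bounded by a power of $1/\epsilon$.

## IV. STABILITY OF THE MOVING INTERFACE

In this section lengths are measured in units of $\epsilon$, so that $\nabla$ stands for $\epsilon\nabla$ and $\|\cdot\|$ is the $L^2$ norm on $\Omega/\epsilon$. Time is not rescaled. We write $z=s/\epsilon$ and $\partial_\parallel=J^{-1}\partial_z$; the area element is $J\,dy\,dz$. The dot product of complex quantities is the real one.

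### A. The equation for the error

Write $V=(\varphi,a)=(\psi-\psi^a,A-A^a)$, and let $D=\nabla-iA^a$. We fix the gauge by

$$\phi-\phi^a=G/\sigma,\qquad G=\frac\gamma\sigma\operatorname{Im}(\bar\psi^a\varphi)-\operatorname{div}a.$$

Then $V$ solves a semilinear parabolic system whose principal part is the Laplacian on each component. Its boundary conditions are

$$\varphi=0,\qquad a\cdot\mathbf n_{\partial\Omega}=0,\qquad \operatorname{curl}a=0. \tag{4.1}$$

Put $X=D\varphi-ia\psi^a$. Multiplying the system by $V$ and integrating gives

$$\begin{aligned}
\frac{\epsilon^2}2\frac d{dt}\int(\gamma|\varphi|^2+\sigma|a|^2)+\mathcal E(V)
={}&\int\big[3X\cdot(ia\varphi)-3\kappa^2(\psi^a\cdot\varphi)|\varphi|^2\big]\\
&-\int\big[2|a\varphi|^2+\kappa^2|\varphi|^4+R\cdot V\big].
\end{aligned} \tag{4.2}$$

Here $\mathcal E=\mathcal Q+\|G\|^2$, and $\mathcal Q$ is the Hessian of the Ginzburg-Landau energy:

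$$\mathcal Q=\int|X|^2-2D\psi^a\cdot(ia\varphi)+(\operatorname{curl}a)^2+\kappa^2(f^2-1)|\varphi|^2+2\kappa^2(\psi^a\cdot\varphi)^2.$$

Let $\|V\|_1^2=\|D\varphi\|^2+\|\nabla a\|^2+\|V\|^2$. Since $\psi^a$ and $D\psi^a$ are bounded, the div-curl inequality gives

$$\mathcal E(V)\ge c\|V\|_1^2-C\|V\|^2. \tag{4.3}$$

This crude bound allows growth at the rate $\epsilon^{-2}$. The following estimate replaces it.

**Proposition.** *For any asymptotic solution, let $v_+=\sup\max(v,0)$. For small $\epsilon$, and all $V\in H^1$ satisfying the first two conditions in (4.1),*

$$\mathcal E(V)\ge-C\epsilon^2\Lambda\|V\|^2,\qquad \Lambda=\epsilon+\sup|v|+\epsilon^{-1/2}v_+^{3/2}. \tag{4.4}$$

The proof occupies the next two subsections.

### B. Reduction to a scalar form

*Removing the normal bulk.* Fix $c_0\le\kappa^2/2$ so small that $B^a\ge\kappa^2+c_0$ for $y\ge\ell$. The solution of

$$\vartheta'^2=c_0\sin^2\vartheta+\epsilon^3$$

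rises from $0$ to $\pi/2$ over a distance $O(|\ln\epsilon|)$. Place this transition in $\ell\le y\le2\ell$, and continue $\vartheta$ by constants on either side.

Put $\varphi_1=\varphi\cos\vartheta$ and $\varphi_2=\varphi\sin\vartheta$. Since $\psi^a$ and $D\psi^a$ are negligible for $y\ge\ell$,

$$\mathcal E(\varphi,a)\ge\mathcal E(\varphi_1,a)+\int\big(|D\varphi_2|^2-\kappa^2|\varphi_2|^2-\vartheta'^2|\varphi|^2\big)-\epsilon^3\|V\|_1^2.$$

The standard inequality $\int|D\varphi_2|^2\ge\int B^a|\varphi_2|^2$ bounds the integral below by $-\epsilon^3\|\varphi\|^2$. The last term is absorbed using Eq. (4.3). We may therefore assume that $\varphi=0$ for $y\ge2\ell$.

*Polar variables.* Write $e^{-i\chi}\varphi=u+iw$ and $b=a-\nabla(w/f)$. Substitute into $\mathcal Q$, and integrate by parts the terms containing $\nabla(w^2/f^2)$ and $\nabla(uw/f)$. The result is $\mathcal Q=\mathcal Q_*+\mathcal R$, where

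$$\mathcal Q_*=\int|\nabla u|^2+Wu^2+4fu\,q\cdot b+f^2|b|^2+(\operatorname{curl}b)^2,\qquad W=|q|^2+\kappa^2(3f^2-1),$$

$$\mathcal R=\int\Big[-\frac{\Delta f}f+|q|^2-\kappa^2(1-f^2)\Big]w^2-\frac{2\operatorname{div}(f^2q)}{f^2}\,uw.$$

By Eq. (3.4), up to a negligible multiple of $\|V\|^2$,

$$\mathcal R=\int-\gamma\epsilon^2(\partial_t\ln f)\,w^2+2\gamma p\,uw. \tag{4.5}$$

*Completing the squares.* Define

$$\xi=-F'/F,\qquad \nu=Q/\xi,\qquad m=1-\nu^2.$$

Appendix A shows that $\xi,\nu\in\mathcal T$ and

$$m\ge c\langle y\rangle^{-2}. \tag{4.6}$$

This inequality rests on the condition $\kappa<1/\sqrt2$. Cut off $\xi$ and $\nu$ for $y\le-4\ell$ as before, and set

$$\mu=f\nu,\qquad \mathbf k=2q+f^{-1}\nabla^\perp\mu,$$

$$T_1=\operatorname{curl}a+\mu u,\qquad T_2=fb+\mathbf ku+\nu\nabla^\perp u.$$

Expand $\|T_1\|^2+\|T_2\|^2$, using $\operatorname{curl}b=\operatorname{curl}a$ and

$$\int\operatorname{curl}(\mu ub)=\int\operatorname{curl}(u^2\nu\mathbf k)=0.$$

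This gives the exact identity

$$\mathcal Q_*=\|T_1\|^2+\|T_2\|^2+\mathcal S(u),\qquad \mathcal S(u)=\int m|\nabla u|^2+\mathcal Uu^2, \tag{4.7}$$

where $\mathcal U=W-\mu^2-|\mathbf k|^2+\operatorname{curl}(\nu\mathbf k)$.

On $|y|\le2\ell$ we have $\mathcal U=\mathcal U_0+\epsilon\mathcal U_1+O(\epsilon^2\langle y\rangle^C)$. Tangential derivatives and $\mathbf k\cdot\mathbf n$ contribute only to the remainder.

For the planar interface, $T_1$ and $T_2$ both vanish on the translation mode $(u,b)=(F',Q'\mathbf t)$. This mode is annihilated by $L$, so polarizing Eq. (4.7) gives

$$-(mF'')'+\mathcal U_0F'=0. \tag{4.8}$$

*An approximate ground state.* Appendix C shows that

$$\lambda:=\frac1{I_1}\int(\mathcal U_1F'^2-KmF'F'')\,dy=-\frac{\sigma H_c^2}{2I_1}\,v. \tag{4.9}$$

We can therefore solve

$$(mF'^2Y')'=(\mathcal U_1-\lambda)F'^2-KmF'F'',\qquad Y(0)=0,$$

by integrating from whichever end of the line is nearer. By Eqs. (4.6) and (A2), $Y$ and its derivatives are polynomially bounded. The positive function $Z=|F'|e^{\epsilon Y}$ then satisfies, on $|y|\le2\ell$,

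$$-\operatorname{div}(m\nabla Z)+\mathcal UZ=\big[\epsilon\lambda+O(\epsilon^2\langle y\rangle^C)\big]Z. \tag{4.10}$$

For $y\le-\ell$ we have $m=1+o(1)$ and $\mathcal U=2\kappa^2+o(1)$. Use a reflected copy of $\vartheta$, with its transition in $-2\ell\le y\le-\ell$. Set $u_1=u\cos\vartheta$, which is supported in $|y|\le2\ell$, and $u_2=u\sin\vartheta$. Then

$$\mathcal S(u)\ge\mathcal S(u_1)+c_0\|u_2\|_{H^1}^2-\epsilon^3\|u\|^2.$$

Substitute $u_1=Z\zeta$ and use Eq. (4.10). With $\delta_0^2=\epsilon^2+\epsilon v_+$, we arrive at

$$\mathcal E\ge\mathcal P-C\delta_0^2\int_{|y|\le2\ell}\langle y\rangle^Cu^2+\mathcal R-\epsilon^3\|V\|^2, \tag{4.11}$$

where the nonnegative terms are collected in

$$\mathcal P=\|T_1\|^2+\|T_2\|^2+\|G\|^2+\int mZ^2|\nabla\zeta|^2+c_0\|u_2\|_{H^1}^2.$$

### C. Control of the interface displacement

The amplitude of the translation mode is $\bar\zeta(z)=\int_0^1\zeta\,dy$. Norms of functions of $z$ are taken in $L^2(dz)$. Put $\tilde u=u-Z\bar\zeta\,1_{|y|\le2\ell}$.

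By Eq. (A2), $Z(y)\le CZ(y')$ whenever $y'$ lies in $[0,1]$ or between that interval and $y$. Integrating $\zeta_y$ along normals, and using Eq. (4.6) and $|u-u_1|\le|u_2|$, we obtain

$$\|\partial_z\bar\zeta\|^2\le C\mathcal P,\qquad \|\tilde u\|^2\le\ell^C\mathcal P,\qquad \int_{|y|\le5\ell}\langle y\rangle^Cu^2\le C\|\bar\zeta\|^2+\ell^C\mathcal P. \tag{4.12}$$

Since $\partial_\parallel\ln Z=O(\epsilon^2\ell^C)$, we also have

$$\|\nu\partial_\parallel u\|\le\ell^C\big(\mathcal P^{1/2}+\epsilon^2\|V\|\big). \tag{4.13}$$

Let $r_0$ be a small fixed width within the tubular neighborhood. We claim that, for $\epsilon/r_0\le\delta\le\epsilon^{1/3}$,

$$\mathcal W:=\|\bar\zeta\|^2+\int\xi w^2\le C\delta^{-2}\mathcal P+C\delta\|V\|^2. \tag{4.14}$$

Below, $\omega$ is a smooth cutoff with values in $[0,1]$, equal to $1$ on $[-\frac12,\frac12]$ and supported in $[-1,1]$.

*The amplitude.* Let $\zeta_\delta$ be the projection of $\bar\zeta$ onto wave numbers at most $\delta$. By Eq. (4.12), $\|\bar\zeta-\zeta_\delta\|^2\le C\delta^{-2}\mathcal P$. The function $\Phi=\zeta_\delta(z)\omega(\delta y)$ satisfies

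$$\|\Phi\|\le C\delta^{-1/2}\|\zeta_\delta\|,\qquad \|\nabla\Phi\|\le C\delta^{1/2}\|\zeta_\delta\|.$$

Testing $T_1$ against $\Phi$ gives

$$\int\mu u\Phi=\int T_1\Phi+\int a\cdot\nabla^\perp\Phi.$$

Now $\int\mu ZJ\,dy=\int F^2Q\,dy+o(1)=H_c+o(1)$. The left side is therefore

$$H_c\|\zeta_\delta\|^2+\big[o(1)\|\bar\zeta\|+O(\|\tilde u\|)\big]\|\zeta_\delta\|.$$

It follows that

$$\|\zeta_\delta\|\le o(1)\|\bar\zeta\|+C\delta^{-1/2}\mathcal P^{1/2}+C\delta^{1/2}\|V\|,$$

which proves the bound on $\|\bar\zeta\|^2$ in Eq. (4.14).

*The phase.* Start from the Rellich identity

$$\operatorname{div}\big(a\otimes a-\tfrac12|a|^2I\big)=a\operatorname{div}a+a^\perp\operatorname{curl}a.$$

Test it against $\omega(\epsilon y/r_0)\mathbf n$, whose gradient is $O(\epsilon)$. Substitute $\operatorname{div}a=(\gamma/\sigma)fw-G$ and $\operatorname{curl}a=T_1-\mu u$. This gives

$$\frac\gamma\sigma\int\omega w\,fa\cdot\mathbf n+\int\nu u\,fa\cdot\mathbf t=O\big(\mathcal P^{1/2}\|V\|+\epsilon\|V\|^2\big). \tag{4.15}$$

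By the definition of $T_2$,

$$fa=T_2-\mathbf ku-\nu\nabla^\perp u+\nabla w-w\nabla\ln f,\qquad \nabla^\perp u=u_y\mathbf t-(\partial_\parallel u)\mathbf n.$$

In the first integral of Eq. (4.15), the last term of $fa$ gives $\int\omega\hat\xi w^2$, where $\hat\xi=-\partial_y\ln f$. Since $g_k\in\mathcal T$, and $\xi\ge c$ for $y\ge0$,

$$|\hat\xi-\xi|\le\tfrac12\xi+C\epsilon. \tag{4.16}$$

The term $\int\omega ww_y$ is $O(\epsilon\|V\|^2)$ after integration by parts. The remaining terms are bounded using Eq. (4.13) and $\mathbf k\cdot\mathbf n=O(\epsilon^2\ell^C)$.

In the second integral, the terms $(\mathbf k\cdot\mathbf t)\nu u^2$ and $\nu^2uu_y$ are bounded by $C\int_{|y|\le5\ell}\langle y\rangle^Cu^2$, the latter after integration by parts. We also have

$$\int\nu u\,\partial_\parallel w=-\int\nu w\,\partial_\parallel u,\qquad \partial_\parallel\ln f=O(\epsilon^2\ell^C).$$

Collecting these estimates and using Eq. (4.12),

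$$\int\xi w^2\le C\|\bar\zeta\|^2+\ell^C\big(\mathcal P+\mathcal P^{1/2}\|V\|\big)+C\epsilon\|V\|^2.$$

Since $\ell^C\le\delta^{-1}$ for small $\epsilon$, Young's inequality completes the proof of Eq. (4.14).

*Completion of the bound.* By Eq. (3.3), $\epsilon^2\partial_t\ln f$ equals $\epsilon v\hat\xi$ plus a remainder. The remainder is $O(\epsilon^3)$ for $y<0$ and $O(\epsilon^3\langle y\rangle^C)$ for $y>0$. By Eq. (4.16), the coefficient of $w^2$ in Eq. (4.5) is therefore at least

$$-C\delta_0^2\xi-C\epsilon^2(\epsilon+\sup|v|).$$

Next, $p=O(\epsilon^2\langle y\rangle^C)$, and $\int\langle y\rangle^CZ^2/\xi\,dy$ is bounded. Splitting $u$ into $Z\bar\zeta$ and $\tilde u$ gives

$$\int|puw|\le C\epsilon^2\mathcal W+\epsilon\ell^C\mathcal P+\epsilon^3\|V\|^2.$$

Equations (4.11) and (4.12) now yield

$$\mathcal E\ge\tfrac12\mathcal P-C\delta_0^2\mathcal W-C\epsilon^2(\epsilon+\sup|v|)\|V\|^2.$$

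Apply Eq. (4.14) with $\delta$ a large fixed multiple of $\delta_0$. Its first term is absorbed by $\frac12\mathcal P$, and its second costs $C\delta_0^3\|V\|^2$. Since $\delta_0^3\le C\epsilon^2\Lambda$, the Proposition follows. ∎

### D. The nonlinear estimate

A convex combination of Eqs. (4.3) and (4.4) gives

$$\mathcal E\ge c\epsilon^3\|V\|_1^2-C\epsilon^2\Lambda\|V\|^2.$$

The diamagnetic and Ladyzhenskaya inequalities give $\|V\|_{L^4}^2\le C\|V\|\|V\|_1$. The cubic terms in Eq. (4.2) are thus at most $C\|V\|\|V\|_1^2$, and the quartic terms have the favorable sign.

The cubic terms are absorbed as long as $\|V\|\le c\epsilon^3$. In the original units this condition is $\|V\|_{L^2(\Omega)}\le c\epsilon^4$. While it holds, Gronwall's inequality gives

$$\|V(t)\|_{L^2(\Omega)}\le Ce^{C\Lambda t}\big(\|V_0\|_{L^2(\Omega)}+C_M\epsilon^M\big). \tag{4.17}$$

The same calculation bounds $V$ in $L^2_tH^1_x$. The nonlinear terms are at worst of the form $V\nabla V$ and $V^3$, so the usual two-dimensional $H^1$ estimate excludes blow-up.

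In situation (I), $v_+=0$ and $\Lambda\le C$. In situation (II), $|v|\le C\epsilon$ and $\Lambda\le C\epsilon$. In both cases $\Lambda t_\epsilon\le C$, and a continuity argument proves part (a) of the Theorem.

For part (b), return to the original units. As long as $|V|\le1$, each component of $V$ solves a heat equation whose source is at most $C\epsilon^{-C}(|V|+|\nabla V|)$ plus a negligible term. Apply maximal $L^5$ regularity for the boundary conditions (4.1) [12], and interpolate $W^{1,5}$ between $W^{2,5}$ and $L^2$. The resulting bound in $W^{2,1}_5$ gives

$$\sup_t\|V\|_{C^1}\le C\epsilon^{-C}\Big(\|V_0\|_{C^2}+\sup_t\|V\|_{L^2}\Big)+C_M\epsilon^M.$$

The exponent $C$ does not depend on $M$. With part (a) and a sufficiently large $m_0$, this keeps $|V|\le1$ and proves the $C^1$ bound.

The statements about $B$ follow from $B-B^a=\epsilon\operatorname{curl}a$. Finally, $f=F(0)$ on $\Gamma_\epsilon$, while $f_y\le-c$ for $|y|\le1$ and $|f-F(0)|\ge c$ for $|y|\ge1$. The implicit function theorem then gives the statement about the level set. ∎

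## V. DISCUSSION AND SUMMARY

We have shown that well-prepared solutions of the TDGL equations follow the interface law (2.5) to all orders. Several points of comparison with earlier work deserve mention.

(1) The coefficients of Ref. [4] are $\bar\sigma_{\rm ns}=\Sigma/H_c^2$ and $\bar\Gamma^{-1}=\beta/H_c^2$, since $\int(Q'^2-H_cQ')\,dy=-I_2$. The Theorem confirms both. In flux entry, the true interface is displaced from the Stefan interface by $\epsilon\rho_1+O(\epsilon^2)$, where $\rho_1$ solves Eq. (3.1) with sources $\mathcal G_1$ and $\mathcal F_1$.

(2) The flux condition derived in Ref. [4] has $H_c$ in place of $h$. This omits $\mathcal F_1$, which enters the equation for $\rho_1$ at the same order as the surface tension. The form (1.2) is the one that is accurate to first order.

(3) The kinetic coefficient is negative when $\sigma>\gamma I_1/I_2$, a possibility noted in Refs. [4,13]. Our proof makes no use of its sign. The quantity that governs the spectrum at first order is $\lambda$ in Eq. (4.9), which involves only $v$.

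(4) Near the critical field, the kinetic term appears at the same order as $\mathcal G_2$, $\mathcal F_2$ and the time derivative in Eq. (1.1). A consistent first correction to the fingering dynamics (2.7) must keep all of them.

The results are limited to two dimensions, to smooth interfaces and to well-prepared data, and thermal noise is not treated. For flux expulsion at a fixed undercooling, Eq. (4.17) applies to any given asymptotic solution, but it controls the error only for times of order $\epsilon^{1/2}|\ln\epsilon|$. Formally, the Mullins-Sekerka growth rate at wave number $k$ is $vk-\epsilon\Sigma k^3/\sigma H_c^2$. Its maximum is of order $\epsilon^{-1/2}v^{3/2}$, which suggests that the last term of $\Lambda$ is sharp. We have not proved this.

## APPENDIX A: THE PLANAR INTERFACE

Put $\alpha=\sqrt2\kappa<1$, so that $2H_c=\alpha$ and $\kappa^2=\alpha H_c$. Equation (2.3) has the first integral

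$$F'^2+Q'^2=F^2Q^2+H_c^2(1-F^2)^2. \tag{A1}$$

*The inequality $\xi>Q$.* Let $d=\xi-Q$ and $e=Q'-H_c(1-F^2)$. Equations (2.3) and (A1) give

$$F^2(\xi+Q)\,d=-e\,[Q'+H_c(1-F^2)],$$

$$d'=(\xi+Q)d-e-(1-\alpha)H_c(1-F^2),\qquad e'=F^2(Q-\alpha\xi).$$

The first relation shows that $d$ and $-e$ have the same sign. At a zero of $d$ we therefore have $e=0$ and $d'<0$.

If $d\le0$ anywhere, it follows that $d<0$ at all later points. There $e>0$ and $e'>0$, which contradicts $e(+\infty)=0$. Hence $\xi>Q$ everywhere.

Consequently $0<\nu<1$, $F$ has Gaussian decay, and $\Sigma=\int mF'^2dy>0$.

*The normal side.* Let $E=\xi^2-Q^2=m\xi^2$ and $k=Q'-\kappa^2(1-F^2)$. As $y\to+\infty$, $k$ tends to $k_\infty=(1-\alpha)H_c>0$. We have

$$d'=E-k,\qquad E'=2\xi(E-k)+\frac{2Q'E}{\xi+Q}.$$

If $E\le k_\infty/2$ at some large $y$, then $E'\le-c\xi$ from there on, and $E$ becomes negative. If $E\ge2k_\infty$ at some large $y$, then $E$ keeps increasing and $d'\ge E/3\ge d^2/3$, so $d$ blows up. Both are impossible.

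Thus $E$ stays between two positive constants for large $y$. This gives $\xi=Q+O(1/y)$ and $m\ge cy^{-2}$. All derivatives of $\xi$ are polynomially bounded, because $\xi'=\xi^2-Q^2+\kappa^2(1-F^2)$.

*The superconducting side.* The equilibrium $(1,0)$ is hyperbolic, so $g=1-F$ decays exponentially. The equation for $Q$ then gives $Q,Q'=O(e^y)$.

Also $g''\le\alpha^2g$ and $g'>0$. Hence $g'\le\alpha g$, and $g\ge ce^{\alpha y}$ for $y\le0$. Equation (A1) now shows that $g'/g\to\alpha$ exponentially fast.

Thus $|F'|$ is comparable to $e^{\alpha y}$, and $\nu=O(e^{(1-\alpha)y})$. Differentiating Eq. (2.3) gives the same bound for the derivatives of $\nu$.

Together these facts prove Eq. (4.6) and show that $\xi,\nu\in\mathcal T$. They also show that $F''/F'$ is polynomially bounded, with

$$F''/F'\to\alpha\quad(y\to-\infty),\qquad F''/F'\to-\infty\quad(y\to+\infty). \tag{A2}$$

## APPENDIX B: THE INNER EQUATIONS

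For $y\ge0$ define $\mathcal Ir=F^{-2}\int_y^\infty F^2r$. Since $\xi\ge c$ there, $\mathcal I$ preserves polynomial bounds. The identity $(\mathcal Ir)'=2\xi\mathcal Ir-r$ controls the derivatives.

*Uniqueness for Eq. (3.5).* Suppose that $L(u,b)=0$, where $u=Fg$ and $g,b\in\mathcal T$. The Wronskian of $(u,b)$ with $(F',Q')$ is constant and vanishes at $-\infty$. Hence $b'(+\infty)=0$, and $b'$ has Gaussian decay.

Integration by parts then gives $\mathcal Q_*=0$ for the planar interface. By Eqs. (4.7) and (4.8),

$$\int T_1^2+|T_2|^2+mF'^2\big[(u/F')'\big]^2=0.$$

So $(u,b)$ is a multiple of $(F',Q')$. The condition $g(0)=0$ removes this multiple. Nondegeneracy of the planar interface was proved earlier in Ref. [8], by a different positive identity.

*Existence for Eq. (3.5).* Near $-\infty$, $L$ is an exponentially small perturbation of $\operatorname{diag}(-\partial_y^2+\alpha^2,-\partial_y^2+1)$. There is a decaying particular solution, and a two-dimensional space $E_-$ of decaying homogeneous solutions.

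Near $+\infty$, write the system as

$$g'=\mathcal I(r_1-2Qb-2\kappa^2F^2g),\qquad b''=-r_2+F^2b+2F^2Qg.$$

It is triangular apart from terms with the Gaussian factor $F^2$. For large $y_0$, a contraction in a polynomially weighted norm on $[y_0,\infty)$ gives a solution for arbitrary values of $g$, $b$ and $b'$ at $y_0$. We obtain a polynomially bounded particular solution, and a three-dimensional space $E_+$ of such homogeneous solutions.

By the uniqueness argument, $E_-\cap E_+$ has dimension at most one. So $E_-+E_+$ is the whole four-dimensional solution space, and the two particular solutions can be joined.

*Equation (3.6).* Put $p_*=\sigma^{-1}\int_{-\infty}^yr_3$ and $p_k=p_*+\tilde p$. Then $F^2P_k=-\sigma\tilde p'$, and

$$-\sigma\tilde p''+\gamma F^2\tilde p=F^2(r_4-\gamma p_*).$$

The Lax-Milgram lemma gives a unique solution with $\int(\tilde p'^2+F^2\tilde p^2)<\infty$. It decays exponentially at $-\infty$, and $\tilde p'(+\infty)=0$. Hence $P_k=-\mathcal I(r_4-\gamma p_k)$ for $y\ge0$, and $p_k,P_k\in\mathcal T$. Any solution in $\mathcal T$ has finite energy in this sense, which gives uniqueness.

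## APPENDIX C: THE SHIFT OF THE TRANSLATION MODE

Freeze $K$ and $v$, and take $f=Fe^{\epsilon g_1}$ and $q=(Q+\epsilon Q_1)\mathbf t$. Apply Eq. (4.7), per unit length of the interface, to $u=F'$ and $b=Q'\mathbf t$. We compare the coefficients of $\epsilon$ on the two sides. All integrands and boundary terms at this order decay exponentially.

On the right, $T_1$ and $T_2$ vanish at $\epsilon=0$ and do not contribute. By Eq. (4.8) the coefficient is

$$\int\big[\mathcal U_1F'^2+Ky\,(mF'F'')'\big]dy=\lambda I_1.$$

On the left, write $U=(F,Q)$, $U_1=(Fg_1,Q_1)$ and $L=-\partial_y^2+\mathsf M$. The matrix $\mathsf M$ is the Hessian of $\frac12F^2Q^2+\frac14\kappa^2(1-F^2)^2$. There are three contributions.

(i) Since $LU'=0$, the zeroth-order density is $(U'\cdot U'')'$. The Jacobian contributes

$$K\int y\,(U'\cdot U'')'\,dy=-\tfrac12KH_c^2.$$

(ii) Since $\operatorname{curl}b=Q''+\epsilon KQ'/J$, the magnetic term contributes

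$$2K\int Q'Q''\,dy=KH_c^2.$$

(iii) By the symmetry of third derivatives, the change of $\mathsf M$ contributes $\int U'\cdot\mathsf M'U_1\,dy$. Differentiating Eq. (3.9) gives

$$LU_1'+\mathsf M'U_1=\big((K+\gamma v)F'',\,(K+\sigma v)Q''\big).$$

Multiply by $U'$ and integrate. The right side gives $\frac12(K+\sigma v)H_c^2$, while

$$\int U'\cdot LU_1'\,dy=-H_cQ_1''(+\infty)=(K+\sigma v)H_c^2.$$

The third contribution is therefore $-\frac12(K+\sigma v)H_c^2$.

In the sum of the three contributions the curvature cancels. This leaves $\lambda I_1=-\frac12\sigma vH_c^2$, which is Eq. (4.9).
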